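\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Polyharmonic Operators with Limit-Periodic Potential]
{Polyharmonic Operators with Limit-Periodic Potential in Dimension Two:
a Short Proof of the Karpeshina--Lee Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=(-\Delta)^l+V(x)$ act in the plane, with $l\geq6$ and $V$
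limit-periodic. Karpeshina and Lee proved that every sufficiently high energy
belongs to the spectrum of $H$ and carries almost plane waves, whose momenta
fill a Cantor type subset of a nearly circular curve. We give a short,
self-contained proof. When the periods are enlarged, the Floquet determinant
almost factors into translates of the previous one. This reduces the recurrent
procedure to one scalar lower bound, which is carried from step to step by a
minimum modulus estimate.
\end{abstract}
\maketitle

\section{Introduction}

Let $l\geq6$ be an integer, and let $H$ be the operator in $L_2(\R^2)$ given by
\begin{equation}\label{H}
H=(-\Delta)^l+V(x),\qquad V=\sum_{r=1}^\infty V_r,\qquad
\|V_r\|_\infty\leq\hat C\exp(-2^{\eta r}).
\end{equation}
Each $V_r$ is real, has mean zero, and has the orthogonal periods
$2^{r-1}\vec b_1$, $2^{r-1}\vec b_2$. No smoothness is assumed.

In dimension one, limit-periodic potentials typically produce a Cantor spectrum;
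see \cite{AS,M} and the survey \cite{DF}. In higher dimensions, Skriganov and
Sobolev \cite{SS} found a semiaxis in the spectrum when $V$ is periodic in one
direction. Karpeshina and Lee \cite{KL1} treated \eqref{H} without that
assumption, for $\eta>2+64/(2l-11)$, and also described eigenfunctions and
isoenergetic curves. Their method was then used to prove absolute continuity
\cite{KL2} and to reach $l=1$ \cite{KL3}. For quasi-periodic potentials see
\cite{KS,KPS}, and for discrete limit-periodic operators see \cite{Kr1,Kr2}.

Our subject is the main theorem of \cite{KL1}. Fix $s,\delta$ such that
\begin{equation}\label{par}
s>0,\qquad 0<\delta<4,\qquad \eta>2+2/s,\qquad 10s+3\delta<2l-10,
\end{equation}
and define the positive exponents
\begin{gather*}
\gamma_1=2l-3-3s-\delta,\qquad \gamma_2=2l-2-2s-\delta,\qquad
\gamma_3=\delta/2,\\
\gamma_4=(2l-1+\gamma_2)/2l,\qquad \gamma_5=(2\gamma_2-1)/2l.
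\end{gather*}
We write $\T=\R/2\pi\Z$ and $\nu(\varphi)=(\cos\varphi,\sin\varphi)$. The
Lebesgue measure of a set is $|\cdot|$, and $\mathbf B_R$ is the disk $|\xi|<R$.

\begin{theorem}\label{main}
There is $\lambda_*$ for which the following statements hold.
\begin{enumerate}
\item The semiaxis $[\lambda_*,\infty)$ lies in the spectrum of $H$.

\item There are a Borel set $\cG_\infty\subset\R^2$ and a function
$\lambda_\infty:\cG_\infty\to[\lambda_*,\infty)$ such that, for each
$\xi\in\cG_\infty$, the equation $H\Psi=\lambda_\infty(\xi)\Psi$ has a solution
\[
\Psi_\infty(\xi,x)=e^{i\langle\xi,x\rangle}\bigl(1+u_\infty(\xi,x)\bigr),
\qquad u_\infty=\sum_{r=1}^\infty u_r,
\]
in $W^{2l}_{2,loc}(\R^2)$. The series converges uniformly, $u_r$ has the periods
$2^{r-1}\vec b_1$, $2^{r-1}\vec b_2$, and
\begin{equation}\label{asym}
\|u_\infty\|_\infty=O(|\xi|^{-\gamma_1}),\qquad
\lambda_\infty(\xi)=|\xi|^{2l}+O(|\xi|^{-\gamma_2}).
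\end{equation}
The set $\cG_\infty$ is nowhere dense and is the intersection of a decreasing
sequence of sets $\cG_n$. Each $\cG_n$ has finitely many holes in any bounded
region, and the size of the holes added at step $n$ tends to zero. As
$R\to\infty$,
\begin{equation}\label{full}
|\cG_\infty\cap\mathbf B_R|=|\mathbf B_R|\bigl(1+O(R^{-\gamma_3})\bigr).
\end{equation}

\item For every $\lambda\geq\lambda_*$, the isoenergetic set
$\{\xi\in\cG_\infty:\lambda_\infty(\xi)=\lambda\}$ equals
\[
\mathcal D_\infty(\lambda)=\{\varkappa_\infty(\lambda,\varphi)\nu(\varphi):
\varphi\in\Theta_\infty(\lambda)\}.
\]
Here $\Theta_\infty(\lambda)\subset\T$ is compact and nowhere dense,
$\varkappa_\infty$ is differentiable in $\varphi$ along this set, and
\begin{gather}
|\Theta_\infty(\lambda)|=2\pi+O(\lambda^{-\gamma_3/2l}),\label{length}\\
\varkappa_\infty=\lambda^{1/2l}+O(\lambda^{-\gamma_4}),\qquad
\partial\varkappa_\infty/\partial\varphi=O(\lambda^{-\gamma_5}).\label{radius}
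\end{gather}
\end{enumerate}
\end{theorem}

In \cite{KL1}, $s=(2l-11)/32$, the hypothesis on $\eta$ is $\eta>2+2/s$, and
$\delta$ is a small number with $7\delta<16s$. These values satisfy \eqref{par},
and each $\gamma_j$ above is at least as large as the corresponding exponent in
\cite{KL1}. So Theorem~\ref{main} contains the result of that paper. Conditions
\eqref{par} can in fact be met whenever $\eta>2+10/(l-5)$.

The proof goes as follows. Let $F_n(\xi)$ be the Floquet determinant of the
$n$-th periodic approximation at the given energy, $\Lambda_n$ its dual lattice,
and $\xi_n(\varphi)$ the nearly circular branch of its zero set. The difficulty
is to show, at every fixed energy, that translates of this branch rarely come
near the zero set. Up to a very small error,
\[
F_{n+1}(\xi)\approx\prod_{p\in\Lambda_{n+1}/\Lambda_n}F_n(\xi+p).
\]
We use this to prove by induction that, for every shift $a\in\R^2$, each small
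arc centered at a retained angle contains a point $\varphi$ with
\begin{equation}\label{idea}
|F_n(\xi_n(\varphi)+a)|\geq e^{-L_n}\dist(a,\Lambda_n).
\end{equation}
Here $L_n$ is a little larger than the number of lattice points in a disk of
radius $\lambda^{1/2l}$. A minimum modulus estimate turns a lower bound at one
point into a lower bound at most points, so the bounds for the factors can be
multiplied. The error made in passing to $F_{n+1}$ vanishes at $a=0$, so small
shifts need no separate argument. The eigenfunctions come from Cramer's rule.

The framework is due to Karpeshina and Lee \cite{KL1}: periodic approximations,
the same normalized determinants, a complex angle, and the removal of disks
around zeros. Their ``Swiss cheese method'' constructs perturbation series at
every step, bounds resolvents on complex domains, follows the zeros of
determinants from step to step, and treats small shifts separately each time.
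Inequality \eqref{idea} replaces all of this, and we invert operators only in
the first step. Carrying a transversality bound through products and small
perturbations is an idea of Eliasson \cite{E}, and Cartan type estimates are
standard in multiscale analysis \cite{B}. Algebraic and analytic properties of
Floquet determinants were applied to discrete limit-periodic operators by
Kr\"uger \cite{Kr1,Kr2}. No result of these papers is used below. Our
approximating sets are not the same as those of \cite{KL1}.

Section 2 introduces the determinants and makes the first step. Section 3 makes
all further steps. In Section 4 we pass to the limit and prove
Theorem~\ref{main}. Two elementary lemmas are proved in the appendices.

\section{The First Approximation}

\subsection{The Operators $H^{(n)}$ and Their Determinants}

Fix $\alpha>0$ with $2/s+(1+\alpha)(2+\alpha)<\eta$. Write a large energy as
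\[
\lambda=k^{2l}+t,\qquad k^{2l}=\lfloor\lambda\rfloor,\qquad 0\leq t<1 .
\]
Positive constants $c,C$ depend only on
$l,\eta,\hat C,\vec b_1,\vec b_2,s,\delta,\alpha$. The symbol $o(\cdot)$ refers
to $k\to\infty$ and is uniform in the step number $n$ and all other variables.
Thus one lower bound $\lambda\geq\lambda_*$ will serve for all steps. We take
$\lambda_*$ to be an integer.

Let $q_1$ be the least power of two with $q_1\geq k^s$, and let $q_{n+1}$ be the
least power of two with $q_{n+1}\geq q_n^{1+\alpha}$. Put
\[
L_n=k^2q_n^{2+\alpha},\qquad \epsilon_n=e^{-6L_{n+1}},\qquad
J_n=(q_{n+1}/q_n)^2 .
\]
Since $k\leq q_n^{1/s}$ and $J_nL_n/L_{n+1}\leq q_n^{-\alpha^2}$, we have
\begin{equation}\label{scales}
k^2q_n^2\log k=o(L_n),\qquad J_nL_n\log L_{n+1}=o(L_{n+1}),\qquad
L_{n+1}=o(q_n^\eta).
\end{equation}
We study, at the energy $k^{2l}$, the periodic operators
\[
H^{(n)}=(-\Delta)^l+W_n,\qquad W_n=\sum_{r:\,2^{r-1}\leq q_n}V_r-t_n,\qquad
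t_n=\epsilon_n\lfloor t/\epsilon_n\rfloor .
\]
The rounding of $t$ makes each step piecewise constant in $\lambda$. By
\eqref{H} and the last relation in \eqref{scales},
\begin{equation}\label{W}
\|W_n\|_\infty\leq C,\qquad \|W_{n+1}-W_n\|_\infty\leq2\epsilon_n,\qquad
\|W_n-(V-t)\|_\infty\to0 .
\end{equation}

Let $\cH_n$ be the space of locally square integrable functions with the periods
$q_n\vec b_1$, $q_n\vec b_2$. We denote the mean value of $u$ by $[u]$ and use
the norm $\|u\|_2=[\,|u|^2\,]^{1/2}$. The exponentials
$e_p=e^{i\langle p,x\rangle}$, with $p$ in the dual lattice $\Lambda_n$, form an
orthonormal basis. Put $d_n(a)=\dist(a,\Lambda_n)$. For $\xi\in\C^2$ write
$\xi^2=\xi_{(1)}^2+\xi_{(2)}^2$ for the sum of the squares of the coordinates,
and $\xi^{2l}=(\xi^2)^l$. The Bloch operators in $\cH_n$ are
\[
H^{(n)}(\xi)=H_0(\xi)+W_n,\qquad H_0(\xi)e_p=(\xi+p)^{2l}e_p .
\]
For $|\im\xi|<2$ we have $|(\xi+p)^{2l}+k^{2l}|\geq c(k+|\re\xi+p|)^{2l}$.
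Hence $R_n(\xi)=(H_0(\xi)+k^{2l})^{-1}$ has trace norm at most
$Cq_n^2k^{2-2l}$. Its norm from $\cH_n$ to $L_\infty$ has the same bound, as one
sees by summing Fourier coefficients. Therefore
\begin{equation}\label{T}
T_n(\xi):=\bigl(H^{(n)}(\xi)-k^{2l}\bigr)R_n(\xi)=I+(W_n-2k^{2l})R_n(\xi)
\end{equation}
satisfies $\|T_n(\xi)-I\|_1\leq Ck^2q_n^2$.

We use the following classical facts \cite[Chapters IV, V]{GK},
\cite[\S XIII.17]{RS}. The functions $\det(I+A)$ and
$\adj(I+A)=\det(I+A)(I+A)^{-1}$ extend holomorphically to all trace class
operators $A$, and
\begin{equation}\label{upper}
|\det(I+A)|\leq e^{\|A\|_1},\qquad \|\adj(I+A)\|\leq e^{\|A\|_1}.
\end{equation}
Cramer's rule and the formulae for direct sums carry over from matrices by
continuity. Also, $\det(I+A)=\prod_j(1+\mu_j)$, where the eigenvalues $\mu_j$ of
$A$ satisfy $\sum_j|\mu_j|\leq\|A\|_1$. This gives
\begin{equation}\label{lower}
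|\det(I+A)|\geq(eM)^{-2\|A\|_1}\quad\text{if }\|(I+A)^{-1}\|\leq M,\ M\geq1 .
\end{equation}
Indeed, $|1+\mu_j|\geq e^{-2|\mu_j|}$ if $|\mu_j|\leq1/2$, and
$|1+\mu_j|\geq M^{-1}\geq M^{-2|\mu_j|}$ otherwise.

The two main objects of the proof are
\[
F_n(\xi)=\det T_n(\xi),\qquad U_n(\xi)=R_n(\xi)\adj T_n(\xi)\,e_0 .
\]
We regard $U_n(\xi)$ as an element of $L_\infty(\R^2)$ and measure it in that norm.

\begin{lemma}\label{L:det}
The functions $F_n$ and $U_n$ are holomorphic for $|\im\xi|<2$, and
\begin{equation}\label{cramer}
\bigl(H^{(n)}(\xi)-k^{2l}\bigr)U_n(\xi)=F_n(\xi)e_0 .
\end{equation}
The function $F_n$ is $\Lambda_n$-periodic and is real on $\R^2$. For
$|\im\xi|\leq1$, the functions $F_n$, $U_n$ and their $\xi$-derivatives of order
at most two are bounded by $e^{L_n}$.
\end{lemma}

\begin{proof}
Formula \eqref{cramer} follows from $T_n\adj T_n=F_nI$. A shift of $\xi$ by
$p\in\Lambda_n$ conjugates $T_n$ by $e_p$. For real $\xi$, the operator $T_n-I$
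is a product of two self-adjoint operators, so $F_n$ is real. By \eqref{upper},
$F_n$ and $U_n$ are bounded by $\exp(Ck^2q_n^2)$. Cauchy's estimates and
\eqref{scales} give the last assertion.
\end{proof}

We can now state what each step has to produce. Put
\[
\sigma=k^{-2s-\delta},\qquad r_0=\frac{\sigma}{20k},\qquad
\rho_1=\frac{r_0}{30k},\qquad \rho_{n+1}=\frac{\rho_n}{L_{n+1}^2}.
\]

\begin{definition}\label{D:adm}
Let $\Theta_n\subset\T$ be a finite union of closed arcs (points are allowed),
and let $\varPhi_n$ be its open $5\rho_n$-neighborhood in $\C/2\pi\Z$. Let
$\varkappa_n$ be holomorphic in $\varPhi_n$ and real at real points. Suppose that
$\xi_n(\varphi):=\varkappa_n(\varphi)\nu(\varphi)$ satisfies $|\im\xi_n|<1/2$.
The pair $(\Theta_n,\varkappa_n)$ is \emph{admissible} if it has the following two
properties, where $\partial_\nu$ is the $\xi$-derivative along $\nu(\varphi)$.
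\begin{itemize}
\item[$(A_n)$] Throughout $\varPhi_n$,
\[
F_n(\xi_n)=0,\qquad |\partial_\nu F_n(\xi_n)|\geq e^{-L_n},\qquad
\bigl|[U_n(\xi_n)]\bigr|\geq e^{-L_n}.
\]
\item[$(B_n)$] For all $\varphi_0\in\Theta_n$ and $a\in\R^2$, there is a real
$\varphi$ with $|\varphi-\varphi_0|\leq\rho_n$ and
\[
|F_n(\xi_n(\varphi)+a)|\geq e^{-L_n}d_n(a).
\]
\end{itemize}
For an admissible pair we put $v_n=U_n(\xi_n)/[U_n(\xi_n)]-1$.
\end{definition}

By \eqref{cramer}, an admissible pair satisfies
\begin{equation}\label{bloch}
\bigl(H^{(n)}(\xi_n)-k^{2l}\bigr)(1+v_n)=0,\qquad [v_n]=0 .
\end{equation}

\subsection{Perturbation Formulae}

The first non-resonance set is
\[
\Theta_1=\bigl\{\varphi\in\T:\ \bigl||k\nu(\varphi)+p|^2-k^2\bigr|\geq\sigma
\text{ for all }p\in\Lambda_1\setminus\{0\}\bigr\}.
\]

\begin{lemma}[Geometric Lemma]\label{L:geo1}\leavevmode
\begin{enumerate}
\item The set $\Theta_1$ is a finite union of closed arcs, and
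$|\T\setminus\Theta_1|\leq Ck^{-\delta/2}$.
\item There is $K=K(k)$, with $Kr_0\to\infty$ as $k\to\infty$, that has the
following property. For all $\varphi_0\in\T$ and $a\in\R^2$, there is a real
$\varphi$ with $|\varphi-\varphi_0|\leq\rho_1$ such that
\begin{equation}\label{geo}
\bigl||\xi+p|^{2l}-|\xi|^{2l}\bigr|\geq K|p|
\end{equation}
for all $p\in a+\Lambda_1$ and all real $\xi$ with
$|\xi-k\nu(\varphi)|\leq k^{2-2l}$.
\end{enumerate}
\end{lemma}

The lemma involves only the free operator. It is proved in Appendix~\ref{A:1}.
Let $\cN$ and $\cN'$ be the open neighborhoods of $k\nu(\Theta_1)$ in $\C^2$ of
radii $r_0$ and $r_0/2$.

\begin{lemma}\label{L:pert}
In $\cN$ we have
\[
U_1=m(1+u),\qquad F_1=mf,\qquad f(\xi)=\xi^{2l}-k^{2l}+[W_1]+w(\xi).
\]
Here $m,u,w$ are holomorphic in $\xi$, $[u]=0$, $w$ is real for real $\xi$, and
\begin{equation}\label{pert}
|m|\geq e^{-L_1},\qquad \|u\|_2+|w|\leq Ck^{-\gamma_2},\qquad
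\|u\|_\infty\leq Ck^{-\gamma_1}.
\end{equation}
In $\cN'$ we have $|\nabla w|\leq Ck^{-\gamma_2}/r_0=o(1)$.
\end{lemma}

\begin{proof}
Let $|\xi-k\nu(\varphi_0)|<r_0$ with $\varphi_0\in\Theta_1$, and put
$D_p=(\xi+p)^{2l}-k^{2l}$ for $p\in\Lambda_1\setminus\{0\}$. If $|p|\leq3k$, then
$z=(\xi+p)^2$ is within $\sigma/2$ of $|k\nu(\varphi_0)+p|^2$. Hence
\[
|D_p|=\prod_{\omega^l=1}|z-\omega k^2|\geq c\sigma k^{2l-2}=ck^{\gamma_2}.
\]
If $|p|>3k$, then $|D_p|\geq c|p|^{2l}$. Let $Q$ be the projection onto functions
of mean zero. Since $W_1$ is bounded, the operator
$H^\perp=Q(H^{(1)}(\xi)-k^{2l})Q$ is invertible on the range of $Q$, and
$\|(H^\perp)^{-1}\|\leq Ck^{-\gamma_2}$. Define
\[
u=-(H^\perp)^{-1}QW_1,\qquad w=[W_1u],\qquad m=[U_1].
\]
Applying $Q$ to \eqref{cramer} gives $U_1=m(1+u)$. Taking the mean of
\eqref{cramer} then gives $F_1=mf$. For real $\xi$, the operator $H^\perp$ is
self-adjoint, so $w$ is real.

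The bounds for $\|u\|_2$ and $w$ are immediate. The bound for $\nabla w$ follows
from Cauchy's estimate and \eqref{par}. The numbers $-D_p\hat u_p$ are Fourier
coefficients of $W_1(1+u)$, so
\[
\|u\|_\infty\leq\sum_{p\neq0}|\hat u_p|
\leq C\Bigl(\sum_{p\neq0}|D_p|^{-2}\Bigr)^{1/2}
\leq Ckq_1k^{-\gamma_2}\leq Ck^{-\gamma_1}.
\]
Finally, Cramer's rule gives $m=(\xi^{2l}+k^{2l})^{-1}\det(QT_1Q)$, with the
determinant taken on the range of $Q$. There
$(QT_1Q)^{-1}=I+(2k^{2l}-QW_1)(H^\perp)^{-1}$ has norm at most $Ck^{2l}$. By
\eqref{lower} and \eqref{scales},
$|m|\geq\exp(-Ck^2q_1^2\log k)\geq e^{-L_1}$.
\end{proof}

\subsection{Nonresonant Part of the Isoenergetic Set of $H^{(1)}$}

\begin{theorem}\label{T:first}
There is $\varkappa_1$ such that $(\Theta_1,\varkappa_1)$ is admissible and, in
$\varPhi_1$,
\begin{gather*}
|\varkappa_1-k|\leq Ck^{1-2l},\qquad |\varkappa_1'|\leq Ck^{1-2\gamma_2},\\
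\|v_1\|_2\leq Ck^{-\gamma_2},\qquad \|v_1\|_\infty\leq Ck^{-\gamma_1}.
\end{gather*}
\end{theorem}

\begin{proof}
Let $\varphi\in\varPhi_1$ and $|z-k|\leq C_1k^{1-2l}$, where $C_1$ is a large
constant. Then $z\nu(\varphi)$ is within $r_0/4$ of $k\nu(\Theta_1)$. On the
boundary of this disk, $|z^{2l}-k^{2l}|\geq C_1>|[W_1]+w|$. By Rouch\'e's
theorem, $f(z\nu(\varphi))$ has exactly one zero $z=\varkappa_1(\varphi)$ in the
disk. This zero is simple, hence holomorphic in $\varphi$. By uniqueness it is
real for real $\varphi$. We have
\[
\partial_\nu f(\xi_1)=2l\varkappa_1^{2l-1}+o(1),\qquad
\varkappa_1'=-\varkappa_1\,\frac{\nu'\cdot\nabla w(\xi_1)}{\partial_\nu f(\xi_1)},
\qquad v_1=u(\xi_1).
\]
Since $r_0=k^{\gamma_2+1-2l}/20$, Lemma~\ref{L:pert} gives $(A_1)$ and all the
stated estimates.

To prove $(B_1)$, we may assume by periodicity that $|a|=d_1(a)\leq1$. Take
$\varphi$ from Part 2 of Lemma~\ref{L:geo1}, and put $\xi=\xi_1(\varphi)$. If
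$|a|<r_0/4$, the segment from $\xi$ to $\xi+a$ lies in $\cN'$. Then \eqref{geo}
with $p=a$ gives
\[
|f(\xi+a)|=|f(\xi+a)-f(\xi)|\geq(K-1)|a|\geq|a| ,
\]
and $(B_1)$ follows from $|m|\geq e^{-L_1}$.

If $|a|\geq r_0/4$, then by \eqref{geo} all eigenvalues of
$H_0(\xi+a)-|\xi|^{2l}$ have modulus at least $Kr_0/4$, which is large. The
function $W_1+|\xi|^{2l}-k^{2l}$ is bounded by $C$. Hence
$\|(H^{(1)}(\xi+a)-k^{2l})^{-1}\|\leq1$, and so
$\|T_1(\xi+a)^{-1}\|\leq Ck^{2l}$. By \eqref{lower} and \eqref{scales},
$|F_1(\xi+a)|\geq e^{-L_1}$.
\end{proof}

\section{The $n$-th Step of Approximation}

Suppose that the first $n$ admissible pairs have been constructed and that
consecutive ones satisfy \eqref{step} below. Throughout this section
\[
\theta=e^{-L_{n+1}},\qquad\text{so that }\epsilon_n=\theta^6 .
\]

\subsection{Multiple Periods of $W_n$}

Let $P\ni0$ be a set of representatives of $\Lambda_{n+1}/\Lambda_n$. It has
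$J_n$ elements. Define
\[
\Pi(\xi)=\prod_{p\in P\setminus\{0\}}F_n(\xi+p),\qquad
\tilde F=\Pi F_n,\qquad \tilde U=\Pi U_n .
\]

\begin{lemma}\label{L:factor}
For $|\im\xi|\leq1$, the functions $\tilde F$, $\tilde U$ are bounded by
$\theta^{-1}$, and the differences $F_{n+1}-\tilde F$, $U_{n+1}-\tilde U$ are
bounded by $\theta^5$. The same bounds hold for their $\xi$-derivatives of order
at most two.
\end{lemma}

\begin{proof}
In the definitions of $F_{n+1}$ and $U_{n+1}$, replace $W_{n+1}$ by
$W_n+z(W_{n+1}-W_n)$, where $|z|<1/\epsilon_n$. By \eqref{W} these potentials are
bounded by $C$. So the resulting functions are holomorphic in $(z,\xi)$ and are
bounded by $\exp(Ck^2q_{n+1}^2)$ for $|\im\xi|<2$.

At $z=0$, the operator \eqref{T} in
$\cH_{n+1}=\bigoplus_{p\in P}e_p\cH_n$ is the direct sum of the operators
$T_n(\xi+p)$. Its determinant is $\Pi F_n$, and its adjugate acts on $\cH_n$ as
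$\Pi\adj T_n$. Thus the values at $z=0$ are $\tilde F$ and $\tilde U$. By the
Schwarz lemma, the values at $z=1$ differ from them by at most
$2\epsilon_n\exp(Ck^2q_{n+1}^2)$. Cauchy's estimates in $\xi$ and \eqref{scales}
finish the proof.
\end{proof}

\subsection{The Geometric Lemma}

We need a standard minimum modulus estimate of Cartan type (cf.\ \cite{Le}). Its
proof is in Appendix~\ref{A:2}.

\begin{lemma}\label{L:cartan}
Let $L\geq1$, and let $g$ be holomorphic in the disk $|z|<5$, with $|g|\leq e^L$
and $\max_{|z|\leq1}|g|\geq e^{-L}$. Then there is a set $Z$ of at most $CL$
points such that
\[
|g(z)|\geq\beta^{CL}\quad\text{if }|z|\leq2,\quad\dist(z,Z)\geq\beta,\quad
0<\beta\leq1/2 .
\]
The constant $C$ is absolute.
\end{lemma}

\begin{corollary}\label{C:cartan}
For all $\varphi_0\in\Theta_n$ and $a\in\R^2$, there is a set $Z(\varphi_0,a)$ of
at most $CL_n$ points such that
\[
|F_n(\xi_n(\varphi)+a)|\geq L_{n+1}^{-CL_n}d_n(a)
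\]
whenever $|\varphi-\varphi_0|\leq2\rho_n$ and
$\dist(\varphi,Z(\varphi_0,a))\geq\rho_{n+1}/L_{n+1}$.
\end{corollary}

\begin{proof}
We may assume that $d_n(a)>0$. Put
$g(z)=F_n(\xi_n(\varphi_0+\rho_nz)+a)/d_n(a)$. Since $F_n$ vanishes on
$\xi_n+\Lambda_n$, the derivative bound in Lemma~\ref{L:det} gives
$|g|\leq2e^{L_n}$. By $(B_n)$, $\max_{|z|\leq1}|g|\geq e^{-L_n}$. Apply
Lemma~\ref{L:cartan} with $L=L_n+1$ and $\beta=L_{n+1}^{-3}$.
\end{proof}

\begin{lemma}[Geometric Lemma]\label{L:geo}
There is a finite union of closed arcs $\Theta_{n+1}\subset\Theta_n$ with the
following properties.
\begin{enumerate}
\item The set $\Theta_n\setminus\Theta_{n+1}$ is a finite union of arcs of length
at most $12\rho_{n+1}$, and its measure is at most $12/L_{n+1}$. The set
$\Theta_{n+1}$ contains no arc longer than $2\rho_n$.
\item In $\varPhi_{n+1}$ we have $|\Pi(\xi_n)|\geq\theta^{1/4}$.
\item If $\varphi_0\in\Theta_{n+1}$ and $|a|=d_{n+1}(a)$, then there is a real
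$\varphi$ with $|\varphi-\varphi_0|\leq\rho_{n+1}$ and
$|\tilde F(\xi_n(\varphi)+a)|\geq\theta^{1/4}|a|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_0\in\Theta_n$ and $|a|=d_{n+1}(a)$. Then $d_n(a)=|a|$. For
$p\in P\setminus\{0\}$,
\[
d_n(a+p)\geq\max\{|a|,\,d_n(p)-|a|\}\geq d_n(p)/2\geq1/L_{n+1}.
\]
By \eqref{scales}, the set $Z^*(\varphi_0,a)=\bigcup_{p\in P}Z(\varphi_0,a+p)$
has at most $CJ_nL_n=o(L_{n+1})$ points, and
$L_{n+1}^{-CJ_nL_n}\geq\theta^{1/4}$. Multiplying the bounds of
Corollary~\ref{C:cartan}, we obtain
\begin{equation}\label{product}
|\Pi(\xi_n(\varphi)+a)|\geq\theta^{1/4},\qquad
|\tilde F(\xi_n(\varphi)+a)|\geq\theta^{1/4}|a|
\end{equation}
whenever $|\varphi-\varphi_0|\leq2\rho_n$ and
$\dist(\varphi,Z^*(\varphi_0,a))\geq\rho_{n+1}/L_{n+1}$. The excluded disks
cover a set of length $o(\rho_{n+1})$ on the real line. This proves Part 3, for
every $\varphi_0\in\Theta_n$.

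Now choose a maximal $\rho_n$-separated set $\{\varphi_j\}$ in $\Theta_n$. It has
at most $2\pi/\rho_n$ points. Let $Z$ be the union of this set and all the sets
$Z^*(\varphi_j,0)$. Then $Z$ has at most $L_{n+1}/\rho_n$ points. Define
\[
\Theta_{n+1}=\{\varphi\in\Theta_n:\dist(\varphi,Z)\geq6\rho_{n+1}\}.
\]
The deleted measure is at most $12\rho_{n+1}L_{n+1}/\rho_n=12/L_{n+1}$. Every
point of $\Theta_n$ is within $\rho_n$ of some $\varphi_j$, and $\varphi_j$ is
deleted. This proves Part 1. Every point of $\varPhi_{n+1}$ is within $2\rho_n$
of some $\varphi_j$ and at distance at least $\rho_{n+1}$ from $Z$. So Part 2
follows from \eqref{product} with $a=0$.
\end{proof}

\subsection{Nonresonant Part of the Isoenergetic Set of $H^{(n+1)}$}

\begin{theorem}\label{T:step}
There is $\varkappa_{n+1}$ such that $(\Theta_{n+1},\varkappa_{n+1})$ is
admissible and, in $\varPhi_{n+1}$,
\begin{equation}\label{step}
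|\varkappa_{n+1}-\varkappa_n|\leq e^{-4L_{n+1}},\qquad
\|v_{n+1}-v_n\|_\infty\leq Ce^{-L_{n+1}}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\varphi\in\varPhi_{n+1}\subset\varPhi_n$. By \eqref{scales},
$e^{-L_n}\geq\theta^{1/4}$. Hence $(A_n)$ and Part 2 of Lemma~\ref{L:geo} give
\begin{equation}\label{tilde}
\tilde F(\xi_n)=0,\qquad |\partial_\nu\tilde F(\xi_n)|\geq\theta^{1/2},\qquad
\bigl|[\tilde U(\xi_n)]\bigr|\geq\theta^{1/2}.
\end{equation}
For $|z|\leq\theta^4$, Lemma~\ref{L:factor} and Taylor's formula give
\[
F_{n+1}(\xi_n+z\nu)=z\,\partial_\nu\tilde F(\xi_n)+O(\theta^5).
\]
On the circle $|z|=\theta^4$ the first term has modulus at least $\theta^{9/2}$.
By Rouch\'e's theorem there is exactly one zero $z=h_n(\varphi)$ inside. It is
simple, hence holomorphic in $\varphi$. By uniqueness it is real for real
$\varphi$. Put $\varkappa_{n+1}=\varkappa_n+h_n$. Summing the increments gives
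$\varkappa_{n+1}=k+o(1)$. Since $k\rho_1=o(1)$, we have $|\im\xi_{n+1}|<1/2$.

By Lemma~\ref{L:factor} again, uniformly in $a\in\R^2$,
\begin{gather}
\nabla F_{n+1}(\xi_{n+1}+a)=\nabla\tilde F(\xi_n+a)+O(\theta^3),\label{grad}\\
U_{n+1}(\xi_{n+1})=\tilde U(\xi_n)+O(\theta^3).\label{vect}
\end{gather}
Together with \eqref{tilde}, this proves $(A_{n+1})$. Since
$1+v_n=\tilde U(\xi_n)/[\tilde U(\xi_n)]$ and
$\|\tilde U\|_\infty\leq\theta^{-1}$, it also gives
$\|v_{n+1}-v_n\|_\infty\leq C\theta$.

It remains to prove $(B_{n+1})$. By periodicity we may assume that
$|a|=d_{n+1}(a)$. Both $F_{n+1}(\xi_{n+1}+a)$ and $\tilde F(\xi_n+a)$ vanish at
$a=0$. Integrating \eqref{grad} from $0$ to $a$, we get
\[
\bigl|F_{n+1}(\xi_{n+1}+a)-\tilde F(\xi_n+a)\bigr|\leq C\theta^3|a| .
\]
At the point $\varphi$ given by Part 3 of Lemma~\ref{L:geo}, it follows that
\[
|F_{n+1}(\xi_{n+1}(\varphi)+a)|\geq(\theta^{1/4}-C\theta^3)|a|\geq\theta|a| .
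\qedhere
\]
\end{proof}

The first $n$ steps involve only $k$ and $W_1,\dots,W_n$. We make the choices in
them once for each value of these data. Then $\Theta_n=\Theta_n(\lambda)$ depends
on $\lambda$ only through $k,t_1,\dots,t_n$.

\section{Limit-Isoenergetic Set and Eigenfunctions}

\subsection{Limit-Isoenergetic Set and the Bethe--Sommerfeld Property}

Put $\Theta_\infty(\lambda)=\bigcap_n\Theta_n(\lambda)$. By
Lemmas~\ref{L:geo1} and~\ref{L:geo}, this set is compact and nowhere dense, and
\[
|\T\setminus\Theta_\infty(\lambda)|\leq Ck^{-\delta/2}+12\sum_{n\geq2}L_n^{-1}
\leq Ck^{-\delta/2}.
\]
This is \eqref{length}. For $\varphi\in\Theta_\infty(\lambda)$, estimates
\eqref{step} show that the limits
\[
\varkappa_\infty=\lim\varkappa_n,\qquad \xi=\varkappa_\infty\nu=\lim\xi_n,\qquad
u_\infty=\lim v_n
\]
exist, the last one in $L_\infty(\R^2)$. Moreover, $\varkappa_\infty=k+o(1)$.

\begin{lemma}\label{L:tangent}
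The function $\varkappa_\infty$ is differentiable along
$\Theta_\infty(\lambda)$, with derivative
$\lim\varkappa_n'=O(\lambda^{-\gamma_5})$.
\end{lemma}

\begin{proof}
We have $\varkappa_\infty=\varkappa_1+\sum_nh_n$, where $h_n$ is holomorphic and
bounded by $e^{-4L_{n+1}}$ in $\varPhi_{n+1}$. By induction,
$\rho_n\geq e^{-L_n}$. So on $\Theta_\infty(\lambda)$ the derivative and all
difference quotients of $h_n$ are bounded by $Ce^{-3L_{n+1}}$. This follows from
Cauchy's estimate for points at distance at most $\rho_{n+1}$, and is trivial for
more distant points. Hence the series can be differentiated term by term.
Theorem~\ref{T:first} gives the bound $Ck^{1-2\gamma_2}$.
\end{proof}

\begin{theorem}\label{T:BS}
Every $\lambda\geq\lambda_*$ belongs to the spectrum of $H$.
\end{theorem}

\begin{proof}
Take $\varphi\in\Theta_\infty(\lambda)$. By \eqref{bloch}, $k^{2l}$ is an
eigenvalue of $H^{(n)}(\xi_n)$ with real $\xi_n$. So $\lambda=k^{2l}+t$ lies in
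the spectrum of $H^{(n)}+t$. By \eqref{W}, $\|H^{(n)}+t-H\|\to0$.
\end{proof}

\subsection{Generalized Eigenfunctions of $H$}

\begin{theorem}\label{T:eig}
For $\varphi\in\Theta_\infty(\lambda)$, the function
$\Psi_\infty=e^{i\langle\xi,x\rangle}(1+u_\infty)$ belongs to
$W^{2l}_{2,loc}(\R^2)$ and solves $H\Psi_\infty=\lambda\Psi_\infty$. The function
$u_\infty$ has an expansion as in Theorem~\ref{main}, and
\begin{gather*}
\|u_\infty\|_\infty\leq Ck^{-\gamma_1},\qquad
\bigl|\lambda-|\xi|^{2l}\bigr|\leq Ck^{-\gamma_2},\\
|\varkappa_\infty-\lambda^{1/2l}|\leq Ck^{1-2l-\gamma_2}.
\end{gather*}
\end{theorem}

\begin{proof}
The functions $\Psi_n=e^{i\langle\xi_n,x\rangle}(1+v_n)$ solve
$H^{(n)}\Psi_n=k^{2l}\Psi_n$ and converge to $\Psi_\infty$ uniformly on bounded
sets. By \eqref{W}, $H\Psi_\infty=\lambda\Psi_\infty$ in the sense of
distributions. Elliptic regularity gives $\Psi_\infty\in W^{2l}_{2,loc}$.

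The expansion is $u_\infty=v_1+\sum_n(v_{n+1}-v_n)$. We assign the term with the
periods $q_n\vec b_1$, $q_n\vec b_2$ to the index $r$ with $2^{r-1}=q_n$, and set
the remaining $u_r$ equal to zero. Theorem~\ref{T:first} and \eqref{step} give
$\|u_\infty\|_\infty\leq Ck^{-\gamma_1}$ and $\|u_\infty\|_2\leq Ck^{-\gamma_2}$.

Mean values, the norm $\|\cdot\|_2$, Fourier coefficients and Parseval's identity
extend to uniform limits of bounded functions from $\bigcup_n\cH_n$. Put
$\psi=1+u_\infty$. Passing to the limit in \eqref{bloch}, we get
$\hat\psi_0=1$ and
\begin{equation}\label{fourier}
(|\xi+p|^{2l}-\lambda)\hat\psi_p=-\widehat{(V\psi)}_p,\qquad
p\in\textstyle\bigcup_n\Lambda_n .
\end{equation}
Since $[V]=0$, the equation with $p=0$ reads
$\lambda-|\xi|^{2l}=[Vu_\infty]=O(k^{-\gamma_2})$. The estimate for
$\varkappa_\infty=|\xi|$ follows.
\end{proof}

It remains to assemble the curves for different energies. For
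$1\leq n\leq\infty$ put
\[
E_n=\{\lambda^{1/2l}\nu(\varphi):\lambda\geq\lambda_*,\
\varphi\in\Theta_n(\lambda)\}.
\]
For $\zeta=\lambda^{1/2l}\nu(\varphi)\in E_\infty$, let
$\Xi(\zeta)=\varkappa_\infty(\lambda,\varphi)\nu(\varphi)$. The next lemma rests
on the Feynman--Hellmann identity.

\begin{lemma}\label{L:lip}
The map $\Xi$ extends to a bi-Lipschitz homeomorphism of $\R^2$.
\end{lemma}

\begin{proof}
Put $h=|\Xi(\zeta)|-|\zeta|=o(1)$ and $X(\zeta)=\Xi(\zeta)-\zeta=h\nu$. We show
that $X$ has Lipschitz constant at most $1/4$ on $E_\infty$. Take
$\zeta,\zeta'\in E_\infty$, and mark by primes the objects belonging to $\zeta'$.
Since $X=o(1)$, we may assume that $|\zeta-\zeta'|\leq1$.

As $V$ is real, \eqref{fourier} and Parseval's identity give
\[
\sum_p\bigl(|\xi+p|^{2l}-|\xi'+p|^{2l}-\lambda+\lambda'\bigr)
\hat\psi_p\overline{\hat\psi'_p}=0 .
\]
The bracket is at most $C(k+|p|)^{2l-1}d$ in modulus, where
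$d=|\xi-\xi'|+|\zeta-\zeta'|$. By \eqref{fourier}, the sequence
$(k+|p|)^{2l}\hat\psi_p$ has $\ell^2$-norm at most $Ck^{2l}$. So the terms with
$p\neq0$ contribute at most $Ck^{2l-1}\|u'_\infty\|_2\,d$. Therefore
\[
\bigl(|\xi|^{2l}-|\xi'|^{2l}\bigr)-\bigl(|\zeta|^{2l}-|\zeta'|^{2l}\bigr)
=o(k^{2l-1})\,d .
\]
All four vectors have length $k+O(1)$, so the mean value theorem gives
$h-h'=o(1)d$. Also $|h'||\nu-\nu'|=o(1)|\zeta-\zeta'|$. Hence
\[
|X-X'|=o(1)d\leq o(1)\bigl(|X-X'|+2|\zeta-\zeta'|\bigr),
\]
which proves the claim when $\lambda_*$ is large.

A real Lipschitz function on a subset of $\R^2$ extends to $\R^2$ with the same
constant \cite{Mc}. Extending each component, we obtain $X:\R^2\to\R^2$ with
Lipschitz constant at most $1/2$. By the contraction principle,
$\zeta\mapsto\zeta+X(\zeta)$ is a bi-Lipschitz homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part 1 is Theorem~\ref{T:BS}. Define
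\[
\cG_n=\Xi(E_n)\quad(1\leq n\leq\infty),\qquad
\lambda_\infty(\Xi(\zeta))=|\zeta|^{2l}\quad(\zeta\in E_\infty).
\]
Since $\Xi$ is injective, $\lambda_\infty$ is well defined, its level sets are
exactly the sets $\mathcal D_\infty(\lambda)$, and $\cG_\infty=\bigcap_n\cG_n$.
Theorem~\ref{T:eig} and Lemma~\ref{L:tangent} give the eigenfunctions and the
estimates \eqref{asym} and \eqref{radius}. Estimate \eqref{length} was proved
above.

A bounded range of energies splits into finitely many intervals, each of length
at most $\epsilon_n$, on which $k,t_1,\dots,t_n$ are constant. So in a bounded
region the complement of $E_n$ consists of the disk $|\zeta|^{2l}<\lambda_*$ and
finitely many polar rectangles. Their images under $\Xi$ are the holes of
$\cG_n$. In particular, all the sets $\cG_n$ are Borel. By Part 1 of
Lemma~\ref{L:geo}, the holes added at step $n+1$ have diameter at most
$C(k\rho_{n+1}+\epsilon_{n+1})$. By the same part, every open subset of the plane
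contains an open polar rectangle disjoint from $E_n$ once $n$ is large. Hence
$E_\infty$ and $\cG_\infty$ are nowhere dense.

Finally, integrating \eqref{length} in polar coordinates and using $\delta<4$, we
get $|\mathbf B_R\setminus E_\infty|=O(R^{2-\delta/2})$. For large $R$,
\[
\mathbf B_R\setminus\cG_\infty\subset\Xi(\mathbf B_{3R}\setminus E_\infty),
\]
and a Lipschitz map increases area by at most a constant factor. This proves
\eqref{full}.
\end{proof}

\appendix
\section{Appendices}

\subsection{Proof of Lemma~\ref{L:geo1}}\label{A:1}
For $y\geq0$ and $\tau>0$,
\begin{equation}\label{cos}
\bigl|\{\varphi\in\T:|\cos\varphi+y|<\tau\}\bigr|
\leq C\min\bigl\{\sqrt\tau,\ \tau|1-y|^{-1/2}\bigr\}.
\end{equation}
The first bound holds because the critical points of the cosine are
nondegenerate. It implies the second one when $\tau\geq|1-y|/2$. For smaller
$\tau$, the set is empty if $y>1$, and $|\sin\varphi|\geq\sqrt{1-y}/2$ on it if
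$y<1$. We apply \eqref{cos} through the identity
\[
|k\nu(\varphi)+p|^2-k^2=2k|p|\bigl(\cos(\varphi-\varphi_p)+|p|/2k\bigr),\qquad
p=|p|\nu(\varphi_p).
\]
Write $q=q_1$.

\emph{Part 1.} Only the points with $0<|p|\leq3k$ matter, and each removes at
most two open arcs. Use \eqref{cos} with $\tau=\sigma/(2k|p|)$. The points with
$|p|\leq k$ remove measure at most $C\sum\sigma/(k|p|)\leq Cq^2\sigma$. Split the
other points into the groups $j\leq q\bigl||p|-2k\bigr|<j+1$, where
$0\leq j\leq kq$. Each group has at most $Ckq$ points. Together they remove at most
\[
Ckq\Bigl(\frac{\sqrt\sigma}{k}
+\sum_{1\leq j\leq kq}\frac{\sigma}{k^2}\sqrt{\frac{kq}{j}}\Bigr)
\leq C(q\sqrt\sigma+q^2\sigma).
\]
Since $q\sqrt\sigma\leq2k^{-\delta/2}$, Part 1 follows.

\emph{Part 2.} Put $\tau=c\rho_1^2(kq)^{-4}$ with a small constant $c$, and put
$K=k^{2l-1}\tau$. By \eqref{par},
\[
Kr_0\geq ck^{2l-10}\sigma^3q^{-4}\geq ck^{2l-10-10s-3\delta}\to\infty .
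\]
There are at most $Ck^2q^2$ points $p\in a+\Lambda_1$ with $0<|p|\leq3k$. By the
first bound in \eqref{cos}, the angles at which
$|\cos(\varphi-\varphi_p)+|p|/2k|<\tau$ for some such $p$ form a set of measure
less than $\rho_1$. Choose $\varphi$ outside this set with
$|\varphi-\varphi_0|\leq\rho_1$. For all these $p$,
\[
\bigl||k\nu+p|^{2l}-k^{2l}\bigr|\geq k^{2l-2}\bigl||k\nu+p|^2-k^2\bigr|
\geq2K|p| .
\]
Near $k\nu$, the $\xi$-gradient of $|\xi+p|^{2l}-|\xi|^{2l}$ is
$O(k^{2l-2}|p|)$. So replacing $k\nu$ by $\xi$ changes this difference by
$O(|p|)$, and \eqref{geo} follows because $K$ is large. For $|p|>3k$, the left
side of \eqref{geo} is at least $c|p|^{2l}\geq K|p|$, since $\tau=o(1)$. \qed

\subsection{Proof of Lemma~\ref{L:cartan}}\label{A:2}
Take $z_0$ with $|z_0|\leq1$ and $|g(z_0)|\geq e^{-L}$. Let
$Z=\{z_1,\dots,z_N\}$ be the zeros of $g$ in $|z|\leq3$, counted with
multiplicity. Each Blaschke factor $5(z-z_j)/(25-\bar z_jz)$ has modulus at most
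$10/11$ at $z_0$. The maximum principle gives $e^{-L}\leq e^L(10/11)^N$, so
$N\leq CL$.

Put $g_1=g/\prod_j(z-z_j)$. Then $|g_1|\leq e^L$ on the circle $|z|=4$, hence
also inside it, and $|g_1(z_0)|\geq4^{-N}e^{-L}$. The function $L-\log|g_1|$ is
harmonic and nonnegative in $|z|<3$, and it is at most $CL$ at $z_0$. By
Harnack's inequality, $|g_1|\geq e^{-CL}$ for $|z|\leq2$. Therefore
$|g(z)|\geq e^{-CL}\beta^N\geq\beta^{CL}$ at the points in question. \qed

\end{document}
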